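\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\F{\mathbb F}
\def\A{\mathcal A}\def\B{\mathcal B}\def\S{\mathcal S}\def\H{\mathcal H}
\begin{document}
\title{The two-sided Hopf argument yields mixing of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that every invertible measure-preserving transformation of a metric space is mixing of all orders relative to the factor of functions that are constant on both stable and unstable sets. This solves a problem of Coud\`ene, Hasselblatt and Troubetzkoy. The argument extends to random maps and to commuting maps, two settings in which mixing does not imply multiple mixing. For actions of $\Z^2$ it shows that $R$ ergodic stable directions force mixing on $R-1$ sets, which is optimal for every $R\ge3$.
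\end{abstract}
\maketitle

\section{Introduction}

Hopf \cite{Hopf} proved ergodicity of geodesic flows by observing that an invariant function cannot distinguish two orbits that are asymptotic in the future or in the past. Babillot \cite{Babillot} and Coud\`ene \cite{Coudene} found that the same holds for weak limits of the iterates of any function, so that Hopf's hypotheses give mixing. Coud\`ene, Hasselblatt and Troubetzkoy \cite{CHT} then obtained mixing of all orders, but from the stronger hypothesis that the stable partition is ergodic by itself. To pass from Hopf's hypotheses to that one, they needed a product set and absolute continuity. They asked whether weak limits of \emph{products} of iterates are always constant on unstable sets as well as on stable sets.

We show that they are. The proof identifies a factor that carries all correlations of all orders, and it uses no continuity, compactness, product structure or rate of contraction.

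Throughout, $(X,d)$ is a metric space, $\mu$ is a Borel probability measure, functions are real, and $\sigma$-algebras are complete. Let $f$ be a $\mu$-preserving bijection of $X$ with $f^{\pm1}$ Borel. Its stable and unstable sets are
\begin{align*}
W^{ss}(x)&=\{y : d(f^nx,f^ny)\to0\text{ as }n\to+\infty\},\\
W^{su}(x)&=\{y : d(f^nx,f^ny)\to0\text{ as }n\to-\infty\}.
\end{align*}

\begin{definition}
Let $W$ be a partition of $X$. A measurable function $\varphi$ is \emph{$W$-saturated} if there is a conull set $X_0$ such that $\varphi(x)=\varphi(y)$ whenever $x,y\in X_0$ and $y\in W(x)$. The partition is \emph{ergodic} if every saturated function is a.e.\ constant. Several partitions are \emph{jointly ergodic} if every function saturated by all of them is a.e.\ constant. The \emph{Hopf factor} of $f$ is the $\sigma$-algebra $\H$ of sets whose indicators are both $W^{ss}$- and $W^{su}$-saturated.
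\end{definition}

We write $P_\A$ for conditional expectation on a $\sigma$-algebra $\A$.

\begin{theorem}\label{main}
The transformation $f$ is mixing of all orders relative to its Hopf factor. That is, for all $\varphi_0,\dots,\varphi_N\in L^\infty$,
\[
\Big\|P_\H\Big(\prod_{i=0}^N\varphi_i\circ f^{t_i}\Big)-\prod_{i=0}^N(P_\H\varphi_i)\circ f^{t_i}\Big\|_1\longrightarrow0
\quad\text{as }\min_{i\ne j}|t_i-t_j|\to\infty .
\]
The same holds for flows.
\end{theorem}

The first consequence answers the Problem in \cite[\S1]{CHT}.

\begin{corollary}\label{problem}
Let $\varphi_1,\dots,\varphi_N\in L^2$. Every weak $L^2$-limit of a sequence of products $\prod_{i=1}^N\varphi_i\circ f^{n_1+\dots+n_i}$, with all $n_i\to\infty$, is both $W^{ss}$- and $W^{su}$-saturated.
\end{corollary}

\begin{corollary}\label{joint}
If $W^{ss}$ and $W^{su}$ are jointly ergodic, then $f$ is mixing of all orders.
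\end{corollary}

A recent preprint \cite{OpenAI} solves Rokhlin's problem: every invertible mixing transformation is mixing of all orders. Together with \cite{Coudene} it also gives Corollary \ref{joint}, so for that statement only our elementary proof is new. It does not give Theorem \ref{main} or Corollary \ref{problem}, which concern systems that need not be mixing. Nor can these be deduced from a relative form of Rokhlin's statement, because that form is false: de la Rue \cite{delaRue} constructed an extension that is relatively twofold but not relatively threefold mixing. Theorem \ref{main} shows that this never happens over a Hopf factor.

Rokhlin's statement also fails for two commuting maps, by Ledrappier's example \cite{Ledrappier}. Our argument still applies there. An action of $\Z^2$ or $\R^2$ has a stable partition $W^\ell$ for each unit vector $\ell$ (Definition \ref{stable}), and the number of ergodic ones bounds the order of mixing from below.

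\begin{theorem}\label{count}
If a measure-preserving action of $\Z^2$ or $\R^2$ on $(X,\mu)$ has ergodic stable partitions in $R$ distinct directions, then it is mixing on $R-1$ sets. For every $R\ge3$ there is such a $\Z^2$-action that is not mixing on $R$ sets.
\end{theorem}

For algebraic actions defined by one irreducible polynomial over a finite field, this bound is due to Einsiedler and Ward \cite{EW}, with $R$ the number of sides of the Newton polygon. Theorem \ref{count} needs no algebraic structure.

The steps are as follows.
\begin{itemize}
\item Allow saturated weights in the one-sided Hopf argument. This lets us replace the observables by their conditional expectations one at a time (Section \ref{one}).
\item Alternate between the stable and the unstable replacement (Section \ref{two}).
\item In rank two, choose the observable to be replaced first at a suitable vertex of the convex hull of the times (Section \ref{rank}).
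\item Apply the results to random maps, and verify the examples below (Section \ref{app}).
\end{itemize}
All of our results are qualitative; we obtain no rates of mixing.

\subsection{Examples}

The first example shows that the hypothesis of Corollary \ref{joint} is strictly weaker than the one-sided hypothesis of \cite{CHT}. It rests on the classical fact that the past and future tails of a partition with infinite entropy can differ.

\begin{example}\label{asym}
Let $\sigma$ be the fair coin-tossing shift on the set $\Sigma$ of those $x\in\{0,1\}^\Z$ with $x_n=0$ for infinitely many $n>0$. Put
\[
\rho(x)=\min\{n\ge0:x_n=0\},\qquad \Phi(x)=(x_0,x_1,\dots,x_{4^{\rho(x)}}),
\]
and let $d(x,y)$ be the sum of $2^{-|n|}$ over those $n$ with $\Phi(\sigma^nx)\ne\Phi(\sigma^ny)$. This separable metric generates the usual Borel sets. For the homeomorphism $\sigma\times\sigma^{-1}$, the stable and unstable partitions are jointly ergodic, but neither is ergodic.
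\end{example}

The second shows that Theorem \ref{main} goes beyond what entropy theory gives over the Pinsker factor. It is a version of Ryzhikov's observation that mixing Gaussian systems have ergodic homoclinic groups \cite{Ryzhikov}.

\begin{example}\label{gauss}
Consider the shift on $\R^\Z$, with the metric $\sum_n2^{-|n|}\min(1,|x_n-y_n|)$ and the law of a centered stationary Gaussian process. Suppose that the covariance $r(n)$ tends to $0$ and the spectral measure is singular. The entropy is then zero, yet the Hopf factor is trivial.
\end{example}

The third is a family of Ledrappier-type shifts, of the kind studied in \cite{EW}.

\begin{example}\label{polygon}
For $R\ge3$ choose integers $a_1<\dots<a_{R-1}$ whose sum is prime to $R-1$. Let $v_0=0$ and $v_j=v_{j-1}+(1,a_j)$. These are the vertices of a convex $R$-gon whose side vectors are primitive. The group $\Z^2$ acts by shifts on
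\[
X_R=\Big\{x\in\F_2^{\Z^2}:\sum_{j=0}^{R-1}x_{g+v_j}=0\text{ for all }g\in\Z^2\Big\}
\]
and preserves Haar measure. This action shows that Theorem \ref{count} is sharp.
\end{example}

\subsection{Stable directions and characteristic factors}

We treat all cases at once. Let $G$ be $\Z^k$ or $\R^k$, acting on $X$ by $\mu$-preserving Borel maps $f^g$. For Theorem \ref{main} the reader may take $k=1$.

\begin{definition}\label{stable}
Let $\ell\in\R^k$ be a unit vector. A sequence $g_n\in G$ \emph{diverges towards $\ell$} if $|g_n|\to\infty$ and $\liminf\langle\ell,g_n\rangle/|g_n|>0$. We set
\[
W^\ell(x)=\{y : d(f^{g_n}x,f^{g_n}y)\to0\text{ whenever $g_n$ diverges towards $\ell$}\},
\]
and denote by $\S^\ell$ the $\sigma$-algebra of sets with $W^\ell$-saturated indicator.
\end{definition}

For $k=1$ we have $W^{1}=W^{ss}$, $W^{-1}=W^{su}$ and $\H=\S^1\cap\S^{-1}$. Saturation is preserved by Borel operations and by a.e.\ limits, so a function is $W^\ell$-saturated exactly when it is $\S^\ell$-measurable. Adding a constant to $g_n$ does not affect divergence towards $\ell$. Hence the action permutes the sets $W^\ell(x)$ and leaves $\S^\ell$ invariant.

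\begin{definition}
A \emph{configuration} is a sequence of tuples $(g_0(n),\dots,g_N(n))$ in $G$ such that, for all $i\ne j$, as $n\to\infty$,
\[
|g_j(n)-g_i(n)|\to\infty\quad\text{and}\quad\frac{g_j(n)-g_i(n)}{|g_j(n)-g_i(n)|}\text{ has a limit }u_{ij}.
\]
A unit vector $\ell$ is \emph{transverse} to it if $\langle\ell,u_{ij}\rangle\ne0$ for all $i\ne j$.
\end{definition}

Every sequence of tuples with diverging mutual distances has a subsequence that is a configuration. The action is \emph{mixing on $N+1$ sets} if $\int\prod_i\varphi_i\circ f^{g_i(n)}\to\prod_i\int\varphi_i$ for all bounded $\varphi_0,\dots,\varphi_N$ and all such sequences. It suffices to test this on configurations.

\begin{definition}
An invariant $\sigma$-algebra $\A$ is \emph{characteristic} for a configuration if
\begin{equation}\label{char}
\int w_n\prod_{i=0}^N\varphi_i\circ f^{g_i(n)}\,d\mu-\int w_n\prod_{i=0}^N(P_\A\varphi_i)\circ f^{g_i(n)}\,d\mu\longrightarrow0
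\end{equation}
for all $\varphi_i\in L^\infty$ and all $\A$-measurable \emph{weights} $w_n$ with $|w_n|\le1$.
\end{definition}

The supremum of the left side of \eqref{char} over all weights is
\begin{equation}\label{norm}
\Big\|P_\A\Big(\prod_i\varphi_i\circ f^{g_i(n)}\Big)-\prod_i(P_\A\varphi_i)\circ f^{g_i(n)}\Big\|_1 ,
\end{equation}
so \eqref{char} says that this norm tends to $0$. We will repeatedly use the following telescoping estimate: if $|\varphi_i|,|\varphi_i'|\le1$, then for any $g_i$,
\begin{equation}\label{tel}
\Big\|\prod_i\varphi_i\circ f^{g_i}-\prod_i\varphi'_i\circ f^{g_i}\Big\|_1\le\sum_i\|\varphi_i-\varphi_i'\|_1 .
\end{equation}

\section{The one-sided Hopf argument yields relative multiple mixing}\label{one}

The next lemma is the argument of \cite{Coudene} and \cite[\S2]{CHT}, with a weight inserted. The weight need not have any regularity, and it may change with $n$.

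\begin{lemma}\label{weighted}
Let $\varphi_0,\dots,\varphi_N\in L^\infty$, let each of $h_1(n),\dots,h_N(n)$ diverge towards $\ell$, and let $w_n$ be $\S^\ell$-measurable with $|w_n|\le1$. Then
\[
\int(\varphi_0-P_{\S^\ell}\varphi_0)\,w_n\prod_{i=1}^N\varphi_i\circ f^{h_i(n)}\,d\mu\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Normalize so that $|\varphi_i|\le1$. Lipschitz functions bounded by $1$ are $L^1$-dense in the unit ball of $L^\infty$, because $\mu$ is inner regular with respect to closed sets. By \eqref{tel} we may therefore assume that $\varphi_1,\dots,\varphi_N$ are Lipschitz.

The functions $\psi_n=w_n\prod_{i\ge1}\varphi_i\circ f^{h_i(n)}$ are bounded in $L^2$. It suffices to show that the weak limit $\psi$ of any weakly convergent subsequence is saturated, since $\psi$ is then orthogonal to $\varphi_0-P_{\S^\ell}\varphi_0$.

By Mazur's lemma there are convex combinations $\Psi_m$ of the functions $\psi_n$ with $n\ge m$ that converge to $\psi$ in $L^2$. After passing to a subsequence, they converge a.e. Choose a conull set $X_0$ on which this convergence holds and on which every $w_n$ is bounded by $1$ and constant along $W^\ell$. If $x,y\in X_0$ and $y\in W^\ell(x)$, then $w_n(x)=w_n(y)$, so
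\[
|\psi_n(x)-\psi_n(y)|\le\sum_{i=1}^N\operatorname{Lip}(\varphi_i)\,d(f^{h_i(n)}x,f^{h_i(n)}y)\longrightarrow0 .
\]
Thus $\Psi_m(x)-\Psi_m(y)\to0$, and $\psi(x)=\psi(y)$.
\end{proof}

The lemma replaces the earliest observable by its conditional expectation. That expectation is saturated, so it can be absorbed into the weight, and the next observable becomes the earliest. This is how one usually proves multiple mixing of Kolmogorov systems, with a tail $\sigma$-algebra in the role of $\S^\ell$.

\begin{proposition}\label{peel}
If $\ell$ is transverse to a configuration, then $\S^\ell$ is characteristic for it.
\end{proposition}

\begin{proof}
For $i\ne j$ the sign of $\langle\ell,g_j(n)-g_i(n)\rangle$ is eventually constant. We can therefore relabel the points so that $g_j(n)-g_i(n)$ diverges towards $\ell$ whenever $j>i$. Assume $|\varphi_i|\le1$, write $P=P_{\S^\ell}$, and omit the argument $n$ from $g_i$.

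The left side of \eqref{char} is the sum over $i=0,\dots,N$ of
\[
\int w_n\Big(\prod_{j<i}(P\varphi_j)\circ f^{g_j}\Big)\big((\varphi_i-P\varphi_i)\circ f^{g_i}\big)\Big(\prod_{j>i}\varphi_j\circ f^{g_j}\Big)d\mu .
\]
Composing with $f^{-g_i}$ turns this integral into
\[
\int(\varphi_i-P\varphi_i)\,w_n'\prod_{j>i}\varphi_j\circ f^{g_j-g_i}\,d\mu,
\qquad w_n'=(w_n\circ f^{-g_i})\prod_{j<i}(P\varphi_j)\circ f^{g_j-g_i}.
\]
Since $\S^\ell$ is invariant, $w'_n$ is $\S^\ell$-measurable, and $|w'_n|\le1$. For $i=N$ the integral is zero. For $i<N$ it tends to $0$ by Lemma \ref{weighted}.
\end{proof}

For $k=1$, this replaces \emph{all} the observables by their $W^{ss}$-saturated parts. Starting from the last observable, it equally replaces all of them by their $W^{su}$-saturated parts. In particular, the earliest observable can be projected onto the $W^{su}$-saturated functions, which is the step that was missing in \cite{CHT}.

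\begin{remark}\label{sub}
We used only that $W^\ell$ is an invariant partition whose elements lie in the sets of Definition \ref{stable}. Everything in this section and the next therefore remains true for any invariant refinement of $W^\ell$, such as a strong stable foliation.
\end{remark}

\section{The two-sided Hopf argument yields multiple mixing}\label{two}

It remains to perform several replacements at once. We use von Neumann's alternating projection theorem \cite[Theorem 13.7]{vN}: if $P$ and $Q$ are orthogonal projections in a Hilbert space, then $(QP)^m$ converges strongly to the projection onto the intersection of their ranges.

\begin{lemma}\label{inter}
The intersection of any nonempty family of $\sigma$-algebras that are characteristic for a given configuration is characteristic for it.
\end{lemma}

\begin{proof}
Start with two of them, $\A$ and $\B$, and let $P=P_{\A\cap\B}$. Fix weights $w_n$ that are $\A\cap\B$-measurable. For a tuple $\varphi=(\varphi_0,\dots,\varphi_N)$ with $|\varphi_i|\le1$ put
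\[
C_n(\varphi)=\int w_n\prod_i\varphi_i\circ f^{g_i(n)}\,d\mu ,
\]
and let projections act on tuples coordinatewise. They preserve the bound $|\varphi_i|\le1$.

The weights are admissible for both $\A$ and $\B$. Applying \eqref{char} alternately to $\A$ and $\B$, $m$ times each, gives
\[
C_n(\varphi)-C_n\big((P_\B P_\A)^m\varphi\big)\longrightarrow0\quad\text{as }n\to\infty
\]
for every fixed $m$. By \eqref{tel},
\[
\limsup_n|C_n(\varphi)-C_n(P\varphi)|\le\sum_i\|(P_\B P_\A)^m\varphi_i-P\varphi_i\|_2 .
\]
The right side tends to $0$ as $m\to\infty$, so $\A\cap\B$ is characteristic.

By induction, finite intersections are characteristic. For an arbitrary family, the finite intersections $\A'$ form a decreasing net, and $P_{\A'}$ converges strongly to the conditional expectation $P$ on the full intersection. For weights measurable with respect to the full intersection, \eqref{char} and \eqref{tel} give
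\[
\limsup_n|C_n(\varphi)-C_n(P\varphi)|\le\sum_i\|P_{\A'}\varphi_i-P\varphi_i\|_2
\]
for every $\A'$, and the claim follows.
\end{proof}

Proposition \ref{peel} and Lemma \ref{inter} give our general result.

\begin{theorem}\label{general}
Let $\Z^k$ or $\R^k$ act on $(X,\mu)$ by measure-preserving Borel maps. For any configuration and any nonempty set $L$ of directions transverse to it, $\bigcap_{\ell\in L}\S^\ell$ is characteristic.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{joint}]
For $k=1$ both $\ell=1$ and $\ell=-1$ are transverse to every configuration. Hence \eqref{norm}, with $\A=\H$, tends to $0$ along every configuration. Every sequence of tuples with diverging gaps contains a configuration, so Theorem \ref{main} follows. Joint ergodicity means that $\H$ is trivial, in which case $P_\H\varphi=\int\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{problem}]
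Let $\psi_n$ be a sequence of such products that converges weakly to $\psi$, so that $K=\sup\|\psi_n\|_2$ is finite. Let $\psi_n^M$ be the same product with each $\varphi_i$ replaced by $\varphi_i\chi_{\{|\varphi_i|\le M\}}$. Then $\psi_n^M$ equals $\psi_n$ outside a set of measure at most $\varepsilon_M=\sum_i\mu(|\varphi_i|>M)$, and it vanishes on that set. Thus $\|\psi_n-\psi_n^M\|_1\le K\sqrt{\varepsilon_M}$.

Take $\theta\in L^\infty$ and put $\varphi_0=\theta-P_\H\theta$. Since $P_\H\varphi_0=0$, Theorem \ref{main} with $t_0=0$ gives $\int\varphi_0\psi_n^M\to0$. Therefore $|\int\varphi_0\psi|\le\|\varphi_0\|_\infty K\sqrt{\varepsilon_M}$ for every $M$, and so $\int\varphi_0\psi=0$. This says that $\int\theta\,(\psi-P_\H\psi)=0$ for all $\theta\in L^\infty$. Hence $\psi$ is $\H$-measurable.
\end{proof}

\section{Commuting maps and convex hulls}\label{rank}

For $k\ge2$, a given direction need not be transverse to a given configuration. The directions that fail lie in finitely many hyperplanes, so Theorem \ref{general} has the following consequence.

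\begin{corollary}
Suppose that for every finite set of nonzero vectors in $\R^k$, the partitions $W^\ell$ with $\ell$ orthogonal to none of them are jointly ergodic. Then the action is mixing of all orders.
\end{corollary}

With only finitely many ergodic directions, we ask for less than transversality. It is enough to find one point of the configuration from which all the others diverge towards an ergodic direction.

\begin{proof}[Proof of the lower bound in Theorem \ref{count}]
We prove mixing on $M$ sets by induction on $M\le R-1$. The case $M=1$ is trivial. Let $M\ge2$, and let $g_1(n),\dots,g_M(n)$ have diverging mutual distances. We may pass to subsequences freely.

The convex hull $K_n$ of these points has at most $M$ sides, where a segment counts as two sides with opposite normals. Assume that the number of sides is constant and that their inner unit normals converge. Since $R>M$, some ergodic direction $\ell$ is not one of the limits. There is then a $\delta\in(0,\pi/2)$ such that, for large $n$, every inner normal of $K_n$ makes an angle greater than $\delta$ with $\ell$. Assume also that one fixed index $i$ minimizes $\langle\ell,g_i(n)\rangle$ for all $n$.

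As $\ell$ is not an inner normal, $g_i(n)$ is a vertex of $K_n$. The unit vectors $u$ for which this vertex minimizes $\langle u,\cdot\rangle$ on $K_n$ form an arc whose endpoints are inner normals. This arc contains $\ell$, so it contains every $u$ within angle $\delta$ of $\ell$. Consequently
\[
\langle\ell,g_j(n)-g_i(n)\rangle\ge|g_j(n)-g_i(n)|\sin\delta\qquad\text{for all }j\ne i,
\]
and each of these differences diverges towards $\ell$. Since $\S^\ell$ is trivial, Lemma \ref{weighted} with $w_n=1$ gives
\[
\int\prod_j\varphi_j\circ f^{g_j(n)}\,d\mu-\int\varphi_i\,d\mu\int\prod_{j\ne i}\varphi_j\circ f^{g_j(n)}\,d\mu\longrightarrow0 .
\]
The induction hypothesis finishes the proof.
\end{proof}

The next proposition completes the proof of Theorem \ref{count}.

\begin{proposition}
In Example \ref{polygon}, $W^\ell$ is ergodic for each of the $R$ inner normals $\ell$ of the polygon, and the action is not mixing on $R$ sets.
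\end{proposition}

\begin{proof}
The character group of $X_R$ is the ring $D=\F_2[t_1^{\pm1},t_2^{\pm1}]/(p)$, where $p=\sum_jt^{v_j}$. We first check that $p$ is irreducible, by the standard Newton polygon argument \cite{Gao}. A nontrivial factorization would write the polygon as a Minkowski sum of two lattice polygons or segments. Since the side vectors are primitive, each would belong entirely to one summand. A nonempty proper subset of them would then sum to zero, which is impossible because their first coordinates are $1,\dots,1,-(R-1)$. Thus $D$ is a one-dimensional domain, finitely generated over $\F_2$, and each of its nonzero ideals has finite index.

Fix an inner normal $\ell$. Let $Y$ be the group of those $y\in X_R$ that vanish on some half-plane $\{g:\langle\ell,g\rangle\ge C\}$. It is shift-invariant, and $x+Y\subset W^\ell(x)$ for every $x$.

To see that $Y$ is infinite, divide $\Z^2$ into rows perpendicular to $\ell$, numbered by the integers in the direction of $\ell$. Each defining relation of $X_R$ involves two adjacent sites in one row, and otherwise only sites in higher rows. Set $y=0$ on the positive rows and $y=1$ on row $0$. The rows $-1,-2,\dots$ can then be filled in one after another, since the relations merely prescribe the sums of adjacent entries. The resulting $y\in Y$ has infinitely many distinct shifts.

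The annihilator of $Y$ is therefore an ideal of infinite index in $D$. It must be zero, so $Y$ is dense in $X_R$. A $W^\ell$-saturated function is a.e.\ invariant under each translation in $Y$, and hence is a.e.\ constant.

Finally, the character $\varphi(x)=(-1)^{x_0}$ has mean zero. The identity $p^{2^n}=\sum_jt^{2^nv_j}$ gives $\prod_{j=0}^{R-1}\varphi\circ f^{2^nv_j}=1$ for every $n$. This rules out mixing on $R$ sets.
\end{proof}

\section{Applications and verification of the examples}\label{app}

Theorem \ref{main} reduces mixing of each order to mixing of that order on the Hopf factor. For instance, the mixing theorem for essentially accessible partially hyperbolic diffeomorphisms in \cite[\S4]{CHT} is proved there by checking joint ergodicity. The same proof now gives mixing of all orders, without appeal to the Kolmogorov property.

The relative form of the theorem also covers random compositions of maps. For these, de la Rue's example shows that mixing along fibers does not by itself imply multiple mixing along fibers.

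\begin{theorem}
Let $(\Omega,\nu)$ and $(X,\mu)$ be separable metric Borel probability spaces. Let $F(\omega,x)=(\tau\omega,f_\omega x)$ be a bijection of $\Omega\times X$ that preserves $\nu\times\mu$, where $\tau$ is invertible and $F^{\pm1}$ are Borel. Write $F^n(\omega,x)=(\tau^n\omega,f^n_\omega x)$. Suppose that for a.e.\ $\omega$ the stable and unstable partitions of $X$ defined by the sequence $(f_\omega^n)_{n\in\Z}$ are jointly ergodic. Then for all $\varphi_0,\dots,\varphi_N\in L^\infty(\mu)$,
\[
\int_\Omega\Big|\int_X\prod_i\varphi_i\circ f_\omega^{t_i}\,d\mu-\prod_i\int_X\varphi_i\,d\mu\Big|\,d\nu(\omega)\longrightarrow0
\quad\text{as }\min_{i\ne j}|t_i-t_j|\to\infty .
\]
\end{theorem}

\begin{proof}
The stable and unstable sets within the fibers form invariant refinements of the partitions $W^{ss}$ and $W^{su}$ of $F$. A function saturated by both refinements is, by Fubini's theorem, saturated in almost every fiber. By hypothesis it is then a function of $\omega$ alone. Conversely, every function of $\omega$ is saturated by both. Thus the two refinements define the $\sigma$-algebra of the base, and Remark \ref{sub} and Theorem \ref{general} show that it is characteristic. The displayed integral is the norm \eqref{norm} for this $\sigma$-algebra.
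\end{proof}

No assumption on the base $\tau$ is needed. We conclude by checking the first two examples.

\begin{proof}[Verification of Example \ref{asym}]
Two points are forward asymptotic exactly when $\Phi(\sigma^nx)=\Phi(\sigma^ny)$ for all large $n$. Since $\Phi$ depends only on nonnegative coordinates, this means that $x_n=y_n$ for all large $n$. In particular, flipping finitely many coordinates preserves stable sets.

For the past, consider the events $\rho(\sigma^{-m^2}x)\ge\log_4(2m^2)$. For large $m$ they depend on disjoint blocks of coordinates, and their probabilities are at least $c/m$ for some $c>0$. By the Borel--Cantelli lemma, infinitely many of them occur for a.e.\ $x$. For each such $m$, the word $\Phi(\sigma^{-m^2}x)$ begins with $x_{-m^2},\dots,x_{m^2}$. Hence $W^{su}(x)=\{x\}$ for a.e.\ $x$.

For $\sigma\times\sigma^{-1}$, the stable and unstable sets of a.e.\ $(x,y)$ are therefore $W^{ss}(x)\times\{y\}$ and $\{x\}\times W^{ss}(y)$. Neither partition is ergodic. A function saturated by both is a.e.\ invariant under finitely many flips in either coordinate, so it is a.e.\ constant by the zero--one law.
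\end{proof}

\begin{proof}[Verification of Example \ref{gauss}]
Finite linear combinations $h$ of the sequences $(r(n-j))_{n\in\Z}$, for $j\in\Z$, form a dense subspace of the Cameron--Martin space. Each such $h$ tends to $0$ in both directions, so $x+h\in W^{ss}(x)\cap W^{su}(x)$. Translation by $h$ preserves null sets, so a saturated function is a.e.\ invariant under it. By the Gaussian zero--one law \cite[\S2.5]{Bogachev}, a function that is a.e.\ invariant under each element of a dense subspace of the Cameron--Martin space is a.e.\ constant.
\end{proof}

\end{document}
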